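\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\Aa}{\mathscr A}
\newcommand{\Cc}{\mathscr C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
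\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\nb}{nb}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{On contact loci of ideals generated by products of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur and Tue decomposed the contact loci of a hyperplane multi-arrangement and showed that their cohomology rings are combinatorial. We treat all ideals generated by products of polynomials of degree one. Their contact loci are singular in general. We determine the components and the homotopy type, and give a combinatorial formula for the rational cohomology ring. We prove that, for positive contact order, the cohomology ring with coefficients in $R$ is combinatorial for all such ideals on $\A^n$ if and only if $n\le 3$ or $R$ is a $\Q$-algebra. For an arbitrary ideal on a smooth variety, we characterize the log resolutions that split all contact loci into open and closed pieces.
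\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex variety of dimension $n\ge1$, let $\fa$ be a non-zero ideal sheaf on $X$, and let $\LL_m(X)$ be the variety of $m$-jets. The {\it $m$-contact locus} $\X_m(\fa)\subset\LL_m(X)$ consists of the jets along which $\fa$ vanishes to order exactly $m$. These varieties give the coefficients of the motivic zeta function \cite{DL}. A log resolution stratifies them \cite[Theorem A]{ELM}, but the cohomology ring depends also on how the strata are glued.

Budur and Tue \cite[Theorems 1.1 and 3.1]{BT} proved that no gluing occurs when $\fa$ is generated by one product of polynomials of degree one. The strata are then open and closed, and they are complements of hyperplane arrangements. It follows that the cohomology ring is a combinatorial invariant for every coefficient ring \cite[Theorem 1.3]{BT}. For other hypersurfaces there are results on the irreducible components \cite{Nash} and on the cohomology with compact supports \cite{BFLN,BL,LH}. For monomial ideals the irreducible components were found by Ishii \cite{Is}. In this article we remove from the theorem of Budur and Tue the hypothesis that the ideal is principal, and we determine exactly when its two conclusions persist.

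Let $X=\A^n$, and let $\Aa=\{H_1,\ldots,H_d\}$ be a hyperplane arrangement, not necessarily central, with equations $h_i$. Let $L(\Aa)$ be its intersection semi-lattice, including $X$, and let $r$ be its rank. An {\it arrangement ideal of rank $r$} is an ideal given with non-constant generators
$$\fa=(f_1,\ldots,f_l),\qquad f_a=h_1^{s_{a,1}}\cdots h_d^{s_{a,d}},\qquad s_a\in\N^d.$$
Its {\it combinatorial type} is $L(\Aa)$ together with the multiplicity functions $s_1,\ldots,s_l$. Examples are the monomial ideals, all sums of products of ideals of affine subspaces, and the ideals of the subspace arrangements studied in \cite{BPS}.

We encode a chain $Z_0\subset\ldots\subset Z_m$ in $L(\Aa)$, with repetitions allowed, by the vector $j\in\N^d$ with $j_i=\#\{k\mid H_i\supset Z_k\}$. Writing $\vec Z$ for the linear space parallel to $Z$, we put
$$X_j=Z_0\times\vec Z_1\times\ldots\times\vec Z_m\ \subset\ \LL_m(X)=(\A^n)^{m+1}.$$
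Let $T(m)$ be the set of these vectors with $\min_a s_a\cdot j=m$, ordered componentwise. For $j\in T(m)$ let $\Act(j)=\{a\mid s_a\cdot j=m\}$. Define the poset
$$P(m)=\{(j,S)\mid j\in T(m),\ \emptyset\ne S\subset\Act(j)\},$$
where $(j,S)\preceq(j',S')$ means $j\ge j'$ and $S\supset S'$. For $x=(j,S)$ in $P(m)$, let
$$U_x=\{\gamma\in X_j\mid \ord_t f_a(\gamma)=m\text{ for all }a\in S\}.$$

Our main result is the following.

\begin{theorem}\label{thmMain}
Let $\fa=(f_1,\ldots,f_l)$ be an arrangement ideal of rank $r$ on $\A^n$, and let $m\in\N$. Then:

(i) There is a decomposition $\X_m(\fa)=\bigsqcup_{j\in T(m)}\Cc_j$, where $\Cc_j$ is the complement of a hyperplane arrangement in $X_j$. The closure of $\Cc_j$ in $\X_m(\fa)$ is $M_j=\bigsqcup_{j'\ge j}\Cc_{j'}$, the complement of a subspace arrangement in $X_j$. The irreducible components of $\X_m(\fa)$ are the $M_j$ with $j$ minimal. Its connected components correspond to those of the poset $T(m)$.

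(ii) Each $U_x$ is the complement of a hyperplane arrangement of rank at most $r$, one has $U_x\subset U_{x'}$ for $x\preceq x'$, and the natural map
$$\hocolim_{x\in P(m)}U_x\longrightarrow\X_m(\fa)$$
is a homotopy equivalence. The combinatorial type of $\fa$ determines $P(m)$ and the diagram $x\mapsto A^*(x)$ of the rational Orlik--Solomon algebras of these arrangements.

(iii) There is an isomorphism of graded algebras
$$H^*(\X_m(\fa),\Q)\simeq\bigoplus_{p,q}H^p(P(m),A^q).$$
The $(p,q)$-summand is isomorphic to $\gr^W_{2q}H^{p+q}(\X_m(\fa),\Q)$. In particular, the rational cohomology algebra is a combinatorial invariant.

(iv) For any coefficients, $H^k(\X_m(\fa))=0$ if $k\ge r+\min(l,r)$. This bound is sharp for all $r,l,m$.
\end{theorem}

Here $H^p(P(m),-)$ is the $p$-th derived inverse limit; the complex computing it is recalled in Section \ref{secCL}. For a hyperplane multi-arrangement, $P(m)=T(m)$ is an antichain and $U_j=M_j=\Cc_j$, so we recover the decomposition of \cite{BT}. In general the components meet. For example, if $\fa=(xy,zw)$, then $\X_m(\fa)$ is connected and has $(m+1)^2$ irreducible components.

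One would like the combinatorial invariance in (iii) to hold for all coefficients. It does for principal ideals, by \cite{BT}. It also holds over $\Z$ for $m=0$, where the contact locus is the complement of a subspace arrangement, by Deligne--Goresky--MacPherson \cite{DGM}; see also \cite{LS}. We settle the question for every $m\ge1$.

\begin{theorem}\label{thmRange}
Let $n,m\ge1$, and let $R$ be a commutative ring with unit. The following are equivalent:

(a) For arrangement ideals $\fa$ on $\A^n$, the graded $R$-algebra $H^*(\X_m(\fa),R)$ is determined up to isomorphism by the combinatorial type.

(b) Either $n\le3$, or $R$ is a $\Q$-algebra.

Moreover, for every prime $p$ and every $m\ge1$, there are two arrangement ideals on $\A^4$ of the same combinatorial type whose $m$-contact loci have different first Betti numbers over $\F_p$.
\end{theorem}

The other conclusion of \cite{BT} is that the strata are open and closed. By \cite[Proposition 7.2]{BT} this is a property of the canonical log resolution, so one can ask about it for any ideal. Let $\varphi:Y\to X$ be a log resolution of $\fa$, with simple normal crossings divisor $E=\bigcup E_i$ and open strata $E_I^\circ$. Let $\Cont^\nu(E)$ be the set of arcs on $Y$ of order $\nu_i$ along each $E_i$; see Section \ref{secLR}.

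\begin{theorem}\label{thmLR}
Let $\fa$ be any non-zero ideal sheaf on a smooth complex variety $X$. Let $\varphi:Y\to X$ be a log resolution, and $\psi:Y\to\mathrm{Bl}_\fa X$ the induced morphism. The following are equivalent:

(a) For every $m\ge1$, all strata $\varphi_\infty(\Cont^\nu(E))$ of $\Cont^m(\fa)$ are open and closed.

(b) Every morphism $\A^1\to E_I^\circ$ with image in a fiber of $\psi$ is constant, for all $I$.
\end{theorem}

We mention the earlier ideas that we use. Chains of edges were used to describe jets of arrangements in \cite{Mu,BT}, and homotopy colimits were applied to arrangements by Ziegler and \v Zivaljevi\'c \cite{ZZ}. The proof of Theorem \ref{thmMain} (iii) rests on the functoriality of Brieskorn's logarithmic forms, an instance of the principle that purity implies formality \cite{CH}. A related additive result is C.~Dupont's computation of the weight-graded relative cohomology of exact bi-arrangements \cite{Du}. For toric arrangements, Pagaria \cite{Pa} showed that the poset of layers determines the rational but not the integral cohomology ring. Condition (b) of Theorem \ref{thmLR} is a relative form of the Mori hyperbolicity of Lu and Zhang \cite{LZ}. To prove that it suffices we resolve wedges, as in \cite{BFLN,Nash}. Open and closed contact decompositions of some formal loop spaces appear in \cite{Bu}.

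Section \ref{secPre} contains preliminaries. We prove Theorem \ref{thmMain} in Sections \ref{secCL} and \ref{secIC}, Theorem \ref{thmRange} in Sections \ref{secThree} and \ref{secFour}, and Theorem \ref{thmLR} in Section \ref{secLR}.

\section{Jets and order vectors}\label{secPre}

Until Section \ref{secLR}, $X=\A^n$ and $\fa$ is an arrangement ideal. Write an $m$-jet as $\gamma=\gamma_0+\gamma_1t+\ldots+\gamma_mt^m$. For a polynomial $g$, let $g^{(k)}(\gamma)$ be the coefficient of $t^k$ in $g(\gamma)$. If $\vec h_i$ is the linear part of $h_i$, then $h_i^{(0)}(\gamma)=h_i(\gamma_0)$ and $h_i^{(k)}(\gamma)=\vec h_i(\gamma_k)$ for $k\ge1$. We say that $h_i^{(k)}$ has {\it level} $k$. The {\it order vector} $j(\gamma)$ has entries $\ord_th_i(\gamma)$, where the zero element of $\bC[t]/(t^{m+1})$ has order $m+1$. Thus $\gamma\in\X_m(\fa)$ if and only if $\min_as_a\cdot j(\gamma)=m$. Put
$$\Cc_j=\{\gamma\in\LL_m(X)\mid j(\gamma)=j\}.$$
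The next lemma is essentially contained in \cite[Theorem 3.1]{BT}.

\begin{lemma}\label{lemStrata}
The order vectors of $m$-jets are exactly the vectors $j$ of the chains $Z_0\subset\ldots\subset Z_m$ in $L(\Aa)$. For such $j$ one has $X_j=\{\gamma\mid j(\gamma)\ge j\}$, and $\Cc_j$ is the dense open subset of $X_j$ on which $h_i^{(j_i)}\ne0$ for all $i$ with $j_i\le m$.
\end{lemma}

\begin{proof}
Given $\gamma$, let $Z_k$ be the smallest element of $L(\Aa)$ containing $\gamma_0+\langle\gamma_1,\ldots,\gamma_k\rangle$. Then $H_i\supset Z_k$ if and only if $j(\gamma)_i>k$. So $j(\gamma)$ is the vector of this chain.

Conversely, let $j$ be the vector of a chain. The inequality $j(\gamma)\ge j$ says that $h_i^{(k)}(\gamma)=0$ whenever $H_i\supset Z_k$, that is, $\gamma\in X_j$. If $j_i=k\le m$, then $H_i$ does not contain $Z_k$, and for $k\ge1$ it meets $Z_k$. Hence $h_i^{(k)}$ is not identically zero on $X_j$.
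\end{proof}

For a set $S$ of indices of generators, let $I_S$ be the set of $i$ with $s_{a,i}>0$ for some $a\in S$. If $j\le j'$ in $T(m)$ and $a\in\Act(j')$, then $m\le s_a\cdot j\le s_a\cdot j'=m$. Therefore
\begin{equation}\label{eqAct}
j\le j'\quad\Longrightarrow\quad \Act(j')\subset\Act(j)\ \text{ and }\ j_i=j_i'\text{ for all }i\in I_{\Act(j')}.
\end{equation}
For $j\in T(m)$, every generator has order at least $m$ on $X_j$, and
\begin{equation}\label{eqLead}
f_a^{(m)}|_{X_j}=\prod_i\big(h_i^{(j_i)}\big)^{s_{a,i}}\ \text{ if }a\in\Act(j),\qquad f_a^{(m)}|_{X_j}=0\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{lemCodim}
Let $j\in T(m)$ and $J\subset I_{\Act(j)}$. Put $Z_k^J=Z_k\cap\bigcap_{i\in J,\,j_i=k}H_i$. The common zero locus in $X_j$ of the $h_i^{(j_i)}$, $i\in J$, is empty if and only if $Z_0^J=\emptyset$. Otherwise its codimension is
$$c_j(J)=\sum_{k=0}^m(\codim Z_k^J-\codim Z_k)\le r.$$
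\end{lemma}

\begin{proof}
For $k\ge1$ the space $Z_k^J$ contains $Z_{k-1}$, so it is non-empty. The zero locus is therefore $Z_0^J\times\vec Z_1^J\times\ldots\times\vec Z_m^J$. The same inclusions give $c_j(J)\le\codim Z_0^J\le r$.
\end{proof}

We will use the following standard construction, see \cite{ZZ}. Let a variety $W$ be a finite union of closed subvarieties $W_u$. Put $W_\sigma=\bigcap_{u\in\sigma}W_u$, and let $\mathcal N$ be the nerve of the cover. Since $W$ has a triangulation in which all $W_u$ are subcomplexes, the projection
\begin{equation}\label{eqNerve}
\bigcup_{\sigma\in\mathcal N}W_\sigma\times|\sigma|\longrightarrow W
\end{equation}
from this subspace of $W\times|\mathcal N|$ is a homotopy equivalence.

\section{Contact loci of arrangement ideals}\label{secCL}

\begin{proof}[Proof of Theorem \ref{thmMain} (i)]
Lemma \ref{lemStrata} gives the decomposition, and shows that the closure of $\Cc_j$ is $M_j=X_j\cap\X_m(\fa)=\bigsqcup_{j'\ge j}\Cc_{j'}$. By (\ref{eqLead}), $X_j\setminus M_j$ is a finite union of affine subspaces. So $M_j$ is irreducible. Finally, $M_{j'}\subset M_j$ if and only if $j'\ge j$, and $M_j$ meets $M_{j'}$ if and only if $j,j'$ have a common upper bound in $T(m)$.
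\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain} (ii)]
Let $x=(j,S)$. By (\ref{eqLead}), $U_x$ is the locus in $X_j$ where $h_i^{(j_i)}\ne0$ for all $i\in I_S$. By Lemma \ref{lemCodim} this arrangement has rank at most $r$, and its Orlik--Solomon algebra is
$$A^*(x)=\textstyle\bigwedge_\Q\langle e_i\mid i\in I_S\rangle\Big/\big(e_J\text{ if }Z_0^J=\emptyset;\ \ \partial e_J\text{ if }Z_0^J\ne\emptyset\text{ and }c_j(J)<|J|\big).$$
Here $J$ runs over the subsets of $I_S$, and $\partial$ is the derivation with $\partial e_i=1$. The relations include $e_i=0$ for a constant equation and $e_i=e_{i'}$ for a repeated hyperplane.

For $j'\in T(m)$, the stratum $\Cc_{j'}$ is either contained in $U_x$ or disjoint from it, and
\begin{equation}\label{eqInU}
\Cc_{j'}\subset U_{(j,S)}\quad\Longleftrightarrow\quad j\le j'\ \text{ and }\ S\subset\Act(j').
\end{equation}
Hence $U_x\subset U_{x'}$ for $x\preceq x'$. By (\ref{eqAct}), the restriction $A^*(x')\to A^*(x)$ is $e_i\mapsto e_i$. So the diagram $A^*$ is combinatorial.

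Choose a finite semi-algebraic triangulation of the projective closure of $\LL_m(X)$ in which every $\Cc_j$ is a union of open simplices. For a union $U$ of open simplices, let $\sd(U)$ be the full subcomplex of the barycentric subdivision spanned by the barycenters lying in $U$. Then $\sd(U)$ is a deformation retract of $U$: one shrinks to zero the barycentric coordinates of the vertices outside $U$. It is thus enough to show that
\begin{equation}\label{eqSd}
\hocolim_x\,\sd(U_x)\longrightarrow\sd(\X_m(\fa))
\end{equation}
is a homotopy equivalence.

A simplex of the target is a flag $\tau_0<\ldots<\tau_k$ of open simplices. They lie in strata $\Cc_{j^0},\ldots,\Cc_{j^k}$ with $j^0\ge\ldots\ge j^k$. By (\ref{eqAct}), the pair $y=(j^k,\Act(j^0))$ belongs to $P(m)$. By (\ref{eqInU}), the flag lies in $\sd(U_x)$ if and only if $x\succeq y$. So over each open simplex, (\ref{eqSd}) is a product whose fiber is the order complex of a poset with a least element. These fibers are contractible, and the claim follows by induction on the skeleta.
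\end{proof}

For a contravariant diagram $B$ on $P=P(m)$, the groups $H^p(P,B)$ are the cohomology of the complex
$$C^p(P,B)=\prod_{x_0\preceq\ldots\preceq x_p}B(x_0)$$
with the simplicial differential. For a diagram of graded algebras, it carries the Alexander--Whitney product with the usual signs.

\begin{proof}[Proof of Theorem \ref{thmMain} (iii)]
By (ii), $H=H^*(\X_m(\fa),\Q)$ is the cohomology of the smooth simplicial variety whose $p$-th term is $\bigsqcup_{x_0\preceq\ldots\preceq x_p}U_{x_0}$. The filtration by $p$ gives a multiplicative filtration on $H$ and a multiplicative spectral sequence
$$E_2^{p,q}=H^p(P,A^q)\ \Rightarrow\ H^{p+q}.$$
By the simplicial de Rham theorem \cite{JDu}, the filtered algebra $H\otimes\bC$ is the cohomology of the total complex of $C^*(P,\Omega^*)$, where $\Omega^*(x)$ is the algebra of smooth complex forms on $U_x$.

Give $A^*(x)$ the zero differential. The theorem of Brieskorn and Orlik--Solomon \cite[Chapters 3 and 5]{OT} says that
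$$A^*(x)\otimes\bC\longrightarrow\Omega^*(x),\qquad e_i\mapsto\frac{1}{2\pi\sqrt{-1}}\,d\log h_i^{(j_i)},$$
is a quasi-isomorphism of differential graded algebras which identifies $A^*(x)$ with $H^*(U_x,\Q)$. These maps commute strictly with restriction, by (\ref{eqAct}). Hence the spectral sequence degenerates at $E_2$, so that $\gr H=\bigoplus H^p(P,A^q)$. We also obtain an isomorphism of filtered graded algebras $(\gr H)\otimes\bC\to H\otimes\bC$ inducing the identity on the associated graded algebras.

The isomorphisms with these properties form an affine $\Q$-scheme. It is non-empty, so it is a torsor under the group of filtered automorphisms of the graded algebra $\gr H$ that induce the identity on the associated graded algebra. This group is unipotent, and torsors under unipotent groups over $\Q$ are trivial. So there is such an isomorphism over $\Q$.

The augmentation from the simplicial variety to $\X_m(\fa)$ is algebraic, so the spectral sequence is one of mixed Hodge structures \cite[\S8.3]{De}. Since $H^q(U_x,\Q)$ is pure of weight $2q$, the statement about weights follows.
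\end{proof}

\begin{remark}
One cannot replace arrangement ideals by the radical ideals of arbitrary subspace arrangements, with the intersection lattice as combinatorial datum. Take six lines through the origin in $\A^3$, no three coplanar, cf.\ \cite{Te}. Each line $\ell$ gives a connected component $\{\gamma_0\in\ell\setminus0,\ \gamma_1\in\ell,\ \gamma_2\notin\ell\}$ of $\X_2$. There is a seventh, $\{\gamma_0=0,\ q(\gamma_1)\ne0\}$, exactly when the lines lie on a quadric cone $q=0$.
\end{remark}

\section{Intersections of irreducible components}\label{secIC}

In this section we bound the complexity of the gluing in terms of the rank, independently of $m$.

Let $\mathcal N$ be the nerve of the cover of $\X_m(\fa)$ by its irreducible components. Its vertices are the minimal elements $\alpha$ of $T(m)$. For $\sigma\in\mathcal N$, the intersection $\bigcap_{\alpha\in\sigma}M_\alpha$ is a non-empty open subset of the affine space $\bigcap_{\alpha\in\sigma}X_\alpha$. Let $j(\sigma)\in T(m)$ be the order vector of its general point. By Lemma \ref{lemStrata},
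$$\bigcap_{\alpha\in\sigma}X_\alpha=X_{j(\sigma)},\qquad\bigcap_{\alpha\in\sigma}M_\alpha=M_{j(\sigma)},$$
and $j(\sigma)$ is the least upper bound of $\sigma$ in $T(m)$.

For $j\in T(m)$, let $\Delta_j$ be the full simplex on the vertices $\alpha\le j$. Let $\Delta_j'$ be the subcomplex of faces $\sigma$ with $j(\sigma)\ne j$. If $j$ is minimal, $\Delta_j$ is a point and $\Delta_j'$ is empty. Otherwise $\Delta'_j$ contains all vertices of $\Delta_j$. By (\ref{eqNerve}), $\X_m(\fa)$ is homotopy equivalent to
$$\Y=\bigcup_{j\in T(m)}M_j\times\Delta_j.$$
Add the pieces one at a time, in a total order extending $\le$. Then $M_j\times\Delta_j$ meets the union of the earlier pieces exactly in $M_j\times\Delta_j'$. Indeed, a face $\sigma$ of $\Delta_j$ lies in an earlier simplex $\Delta_{j'}$ if and only if $j(\sigma)\ne j$.

Let $\rho(j)$ be the dimension of the span of the linear parts of the functions $h_i^{(j_i)}|_{X_j}$, $i\in I_{\Act(j)}$. By (\ref{eqLead}), $M_j$ is the product of an affine space with the complement of a subspace arrangement in $\A^{\rho(j)}$.

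\begin{lemma}\label{lemGlue}
If $j$ is not minimal, then $\Delta_j'$ is contractible or homotopy equivalent to a non-empty complex of dimension at most $r-\rho(j)-2$.
\end{lemma}

\begin{proof}
For $-1\le k\le m+1$, let $N_k$ be the span of the $\vec h_i$ with $j_i>k$. Then $\dim N_{-1}=r$ and $N_{m+1}=0$, so
$$V=\bigoplus_{k=0}^{m+1}N_{k-1}/N_k$$
has dimension $r$. Let $v_i$ be the class of $\vec h_i$ in the summand with $k=j_i$. For $0\le k\le m$ the space $N_k$ is the annihilator of $\vec Z_k$. So for $j_i\le m$, the vector $v_i$ is the linear part of $h_i^{(j_i)}|_{X_j}$. Thus the span $V_0$ of the $v_i$ with $i\in I_{\Act(j)}$ has dimension $\rho(j)$.

For a face $\sigma$ of $\Delta_j$, let $V(\sigma)$ be the span of the $v_i$ with $\max_{\alpha\in\sigma}\alpha_i=j_i$. It contains $V_0$ by (\ref{eqAct}). We claim that
$$j(\sigma)=j\quad\Longleftrightarrow\quad V(\sigma)=V.$$
Let $N'_k\subset N_k$ be the span of the $\vec h_i$ with $\max_{\alpha\in\sigma}\alpha_i>k$. The affine space $\bigcap_{\alpha\in\sigma}X_\alpha$ contains $X_j$. Comparing their equations level by level, we see that they are equal if and only if $N'_k=N_k$ for all $k$. On the other hand, $V(\sigma)=\bigoplus_k(N'_{k-1}+N_k)/N_k$. So $V(\sigma)=V$ if and only if $N'_{k-1}+N_k=N_{k-1}$ for all $k$. The two conditions are equivalent, by descending induction on $k$.

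Let $Q$ be the poset of the subspaces $V(\sigma)$ with $\sigma\in\Delta'_j$. We have $V(\sigma)=\sum_{\alpha\in\sigma}V(\{\alpha\})$. Hence, for $V'\in Q$, the faces with $V(\sigma)\subset V'$ form a full simplex in $\Delta_j'$. By Quillen's fiber lemma \cite[Proposition 1.6]{Qu}, $\Delta_j'$ is homotopy equivalent to the order complex of $Q$. If $V_0\in Q$, this is a cone. Otherwise the elements of $Q$ have dimensions between $\rho(j)+1$ and $r-1$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain} (iv)]
Let $\rho=\rho(j)$. If $\rho=0$, then $M_j$ is contractible. Otherwise it is homotopy equivalent to a union of at most $l$ principal open subsets of $\A^\rho$. This union is a connected non-compact manifold of dimension $2\rho$, and each intersection of the open subsets has the homotopy type of a complex of dimension at most $\rho$. So the cohomology of $M_j$ vanishes in degrees $\ge\rho+\min(l,\rho)$.

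By Lemma \ref{lemGlue}, the chain complex of $(\Delta_j,\Delta_j')$ is equivalent to a finite free complex in degrees at most $r-\rho$. Hence $H^k(M_j\times\Delta_j,M_j\times\Delta_j')=0$ for $k\ge r+\min(l,r)$. The vanishing follows by adding the pieces of $\Y$ one at a time.

For sharpness we may assume $l\le r=n$, since generators can be repeated. Take $\fa=(x_1,\ldots,x_{l-1},x_l\cdots x_n)$. Let $J\supset J'$ be the sets of $m$-jets in the variables $x_l,\ldots,x_n$ on which the last generator has order at least $m$ and $m+1$, respectively. Then
$$\X_m(\fa)=(\bC^{l-1}\times J)\setminus(0\times J').$$
The cone $J$ is contractible, and $J\setminus J'$ is homotopy equivalent to a non-empty disjoint union of tori $(S^1)^{n-l+1}$. So $\X_m(\fa)$ is homotopy equivalent to the join of this union with $S^{2l-3}$, where $S^{-1}=\emptyset$. It has non-zero cohomology in degree $n+l-1$.
\end{proof}

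\section{Ideals of rank at most three}\label{secThree}

We need the following result. The additive part is due to Goresky and MacPherson.

\begin{theorem}[\cite{DGM}]\label{thmDGM}
Let $M$ be the complement of finitely many proper affine subspaces in a complex affine space. Then $\tilde H^*(M,\Z)$ is the direct sum, over their non-empty intersections $Z$, of the reduced homology of the open interval between the ambient space and $Z$ in the intersection poset, suitably regraded. In this decomposition, the grading and the product depend only on the poset and the codimensions. The summand of a hyperplane is spanned by its logarithmic class.
\end{theorem}

\begin{proposition}\label{propThree}
Let $\fa$ have rank $r\le3$, and let $m\ge1$. For every commutative ring $R$, the combinatorial type of $\fa$ determines the graded algebra $H^*(\X_m(\fa),R)$.
\end{proposition}

\begin{proof}
{\it Step 1: reduction to a graph.} Let $j\in T(m)$. Since $m\ge1$, some $i\in I_{\Act(j)}$ has $j_i\ge1$, so $\rho(j)\ge1$ by Lemma \ref{lemStrata}. Suppose that $j$ is not minimal and $\Delta_j'$ is not contractible. By Lemma \ref{lemGlue}, $\rho(j)=1$ and all connected components of $\Delta'_j$ are contractible. Choose one vertex in each component, and a tree $\Theta_j\subset\Delta_j$ on these vertices. Then $\Delta'_j\cup\Theta_j$ is contractible, hence a deformation retract of $\Delta_j$. If instead $\Delta'_j$ is contractible, it is itself a deformation retract of $\Delta_j$.

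Let $\Gamma$ be the graph consisting of all vertices of $\mathcal N$ and the edges of all trees $\Theta_j$. It is constructed from the poset $T(m)$ alone. Adding the pieces of $\Y$ one at a time, we see that
$$\bigcup_{\sigma\in\Gamma}M_{j(\sigma)}\times|\sigma|\ \subset\ \Y$$
is a homotopy equivalence.

{\it Step 2: the attaching maps.} Let $\sigma$ be an edge of $\Gamma$, and $j=j(\sigma)$. Since $\rho(j)=1$, there is a level $k\ge1$ such that $j_i\in\{0,k\}$ for all $i\in I_{\Act(j)}$. On $X_j$, the corresponding functions of level $0$ are constant and those of level $k$ are proportional. So $M_j$ is the complement of one hyperplane. It is homotopy equivalent to an orbit $\omega_j$ of the circle action which multiplies $\gamma_k$ by complex numbers of modulus one.

Let $\alpha$ be a vertex of $\sigma$, and let $D_\alpha$ be the union of the hyperplanes of $X_\alpha$ disjoint from $M_\alpha$. Then $\pi_1(M_\alpha)=\pi_1(X_\alpha\setminus D_\alpha)$, because the difference has complex codimension at least two. Choose $a\in\Act(j)\subset\Act(\alpha)$. The function $f_a^{(m)}$ vanishes on $D_\alpha$. So by (\ref{eqAct}) and (\ref{eqLead}), every hyperplane in $D_\alpha$ has level $0$ or $k$. There are two cases.

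If no hyperplane in $D_\alpha$ has positive level, we say that $\alpha$ has {\it type 0}. Scaling $\gamma_k$ to zero contracts $\omega_j$ in $X_\alpha\setminus D_\alpha$. So $\omega_j$ is null-homotopic in $M_\alpha$.

Otherwise we say that $\alpha$ has {\it type 1}. Then $k$ is determined by $\alpha$. The loops $\omega_j$ of all edges at $\alpha$ are orbits of one circle action on the connected space $X_\alpha\setminus D_\alpha$. So they are freely homotopic in $M_\alpha$.

In both cases, all attaching loops at $\alpha$ are freely homotopic to a single loop $\omega_\alpha:S^1\to M_\alpha$. The logarithmic class of a hyperplane in $D_\alpha$ takes on $\omega_\alpha$ the value $1$ if its level is positive, and $0$ otherwise. For type 1, the map $\omega_\alpha^*$ is therefore surjective.

Apply Theorem \ref{thmDGM} to $M_\alpha$. The open intervals have dimension at most one, since $r\le3$. So the integral cohomology is free, and $H^*(M_\alpha,R)=H^*(M_\alpha,\Z)\otimes R$. By Lemma \ref{lemCodim}, the combinatorial type of $\fa$ determines this algebra, the type of $\alpha$, and the map $\omega_\alpha^*$ to $H^*(S^1,R)$.

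{\it Step 3: the cohomology ring.} We may treat the connected components of $\Gamma$ separately. An isolated vertex contributes $H^*(M_\alpha,R)$. Any other component $\Gamma_0$ contributes, up to homotopy, the space $\Gamma_0\times S^1$ with the mapping cylinder of $\omega_\alpha$ attached along each $\{\alpha\}\times S^1$. Collapse a spanning tree of $\Gamma_0$. The result is a union of pieces glued along one common circle. The pieces are the mapping cylinders and $b_1(\Gamma_0)$ tori $S^1\times S^1$. We assign type 1 to the tori.

If all pieces have type 1, the Mayer--Vietoris sequence shows that the cohomology algebra is the fiber product of their cohomology algebras over $H^*(S^1,R)$.

Suppose that $b\ge1$ pieces have type 0. Relative to the circle, each of these is homotopy equivalent to $D^2\vee M_\alpha$. Collapse one of the discs. We obtain the wedge of the $M_\alpha$ of type 0, of $b-1$ spheres $S^2$, and of the quotients $C/S^1$ of the pieces $C$ of type 1. The reduced cohomology algebra of $C/S^1$ is the kernel of $H^*(C,R)\to H^*(S^1,R)$.

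In both cases the algebra is determined by the data of Step 2.
\end{proof}

\section{Ideals of rank four}\label{secFour}

Fix a prime $p$. For each $p$-th root of unity $\zeta$ we construct a surface $W^\zeta\subset\A^3$, which is a union of planes with some lines removed. The construction uses a flat line bundle with monodromy $\zeta$ on the nerve of the planes. The intersection semi-lattice only sees this bundle locally, whereas the first Betti number over $\F_p$ detects its Chern class.

Let $K$ be a triangulation of the space obtained by attaching a disc to a circle by a map of degree $p$. Then
$$\pi_1(K)=\Z/p,\qquad H^2(K,\Z)=\Z/p,\qquad H^1(K,\F_p)=H^2(K,\F_p)=\F_p.$$
After repeated barycentric subdivision, we may assume that every set of pairwise adjacent vertices is a simplex, and that every closed edge path of length at most $60$ is null-homotopic. Let $\V$ be the set of vertices, with the edge distance. Simplices are regarded as non-empty subsets of $\V$.

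Let $L_\zeta$ be the flat complex line bundle on $K$ on which the generator of $\pi_1(K)$ acts by $\zeta$. Choose a basis of its fiber at each vertex. If $u,v$ have distance at most $20$, let $c_{uv}\in\bC^*$ be the parallel transport from $v$ to $u$ along any edge path of length at most $20$. This is well defined, and $c_{uv}c_{vw}=c_{uw}$ whenever all three are defined. For $\zeta=1$ we choose the bases so that all $c_{uv}=1$.

Call a non-empty set $S\subset\V$ {\it small} if it lies in the ball of radius $2$ around some vertex $u$. In this case define a linear form on $\bC^\V$ by
$$\lambda_{u,S}=\sum_{v\in S}c_{uv}x_v.$$
For another center $u'$ we have $\lambda_{u,S}=c_{uu'}\lambda_{u',S}$. So the hyperplane $H_S=\{\lambda_{u,S}=0\}$ depends only on $S$ and $\zeta$. We write $\lambda_S$ for any of its equations, and $H_u=H_{\{u\}}=\{x_u=0\}$. Let $G\subset\bC^\V$ be a general affine subspace of dimension three.

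\begin{lemma}\label{lemSame}
The intersection semi-lattice of the planes $H_S\cap G$, labelled by the small sets $S$, does not depend on $\zeta$.
\end{lemma}

\begin{proof}
Since $G$ is general, this semi-lattice consists of the intersections of the $H_S$ of codimension at most three. It is determined by the ranks of all families of at most four hyperplanes $H_S$.

Divide such a family into clusters, by the equivalence relation generated by $S\cap S'\ne\emptyset$. Different clusters involve disjoint sets of variables. Choose a vertex $o$ in the union of the sets of a cluster. These sets lie within distance $16$ of $o$, and their centers within distance $18$. Therefore $\lambda_{u,S}=c_{uo}\sum_{v\in S}c_{ov}x_v$ throughout the cluster. After rescaling the coordinates, all hyperplanes of the family have equations $\sum_{v\in S}x_v=0$. So the rank does not depend on $\zeta$.
\end{proof}

Call a pair $(u,S)$ {\it bad} if $u\in\V$, the set $S$ is small, and $S\cup\{u\}$ is not a simplex of $K$. Define
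$$\tilde W=\bigcup_{u\in\V}H_u\ \setminus\bigcup_{(u,S)\text{ bad}}(H_u\cap H_S),\qquad W=W^\zeta=\tilde W\cap G.$$
These varieties are covered by the closed subsets $\tilde W_u=\tilde W\cap H_u$ and $W_u=W\cap H_u$.

Both covers have nerve $K$, and all their non-empty intersections are connected. Indeed, if $\sigma\notin K$, then $\sigma$ contains two non-adjacent vertices $u,v$. The pair $(u,\{v\})$ is bad, so $\tilde W_\sigma=\emptyset$. Now let $\sigma\in K$. The inclusion $\bigcap_{v\in\sigma}H_v\subset H_u\cap H_S$ forces $S\cup\{u\}\subset\sigma$, which is impossible for a bad pair. So $\tilde W_\sigma$ is a dense open subset of a linear space of codimension $|\sigma|\le3$, and $W_\sigma$ is a dense open subset of $\A^{3-|\sigma|}$.

\begin{lemma}\label{lemSection}
There are invertible regular functions $g_u$ on $W_u$ such that $g_u=c_{uv}g_v$ on $W_u\cap W_v$ for every edge $\{u,v\}$ of $K$.
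\end{lemma}

\begin{proof}
Define integers $\mu_\sigma$, $\sigma\in K$, by descending induction, requiring that
$$\sum_{\sigma\supset\tau}\mu_\sigma=1\quad\text{for every }\tau\in K.$$
Let $\nb(\sigma)$ be the set of vertices outside $\sigma$ which are adjacent to some vertex of $\sigma$. It is non-empty, and it lies in the ball of radius $2$ around each vertex of $\sigma$. For $u\in\V$ and $\emptyset\ne S\subset\V$, put
$$n_u(S)=(-1)^{|S|+1}\sum_{\sigma\ni u,\ \nb(\sigma)\supset S}\mu_\sigma,\qquad g_u=\prod_{S:\ n_u(S)\ne0}\lambda_{u,S}^{\,n_u(S)}.$$
Note that $n_u(S)=0$ if $u\in S$. Exchanging the order of summation gives
\begin{equation}\label{eqDeg}
\sum_Sn_u(S)=\sum_{\sigma\ni u}\mu_\sigma=1.
\end{equation}

We claim that $n_u(S)=0$ if $S\cup\{u\}\in K$. We may assume $u\notin S$. All vertices of $S$ are adjacent to $u$, so for $\sigma\ni u$ the condition $\nb(\sigma)\supset S$ means $\sigma\cap S=\emptyset$. By inclusion-exclusion,
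$$\sum_{\sigma\ni u,\ \sigma\cap S=\emptyset}\mu_\sigma=\sum_{S'\subset S}(-1)^{|S'|}\sum_{\sigma\supset S'\cup\{u\}}\mu_\sigma=\sum_{S'\subset S}(-1)^{|S'|}=0.$$
Thus only bad pairs occur in $g_u$, and each factor of $g_u$ is invertible on $W_u$.

Let $\{u,v\}$ be an edge. By the claim, $n_u(\{v\})=0$. On $W_u\cap W_v$ we have $\lambda_{u,S\cup\{v\}}=\lambda_{u,S}$. So $g_u$ restricts to the product, over non-empty $S$ containing neither $u$ nor $v$, of the forms $\lambda_{u,S}$ with exponents $n_u(S)+n_u(S\cup\{v\})$. For $\sigma\ni u$, one has $v\in\nb(\sigma)$ exactly when $v\notin\sigma$. Hence
$$n_u(S)+n_u(S\cup\{v\})=(-1)^{|S|+1}\sum_{\sigma\supset\{u,v\},\ \nb(\sigma)\supset S}\mu_\sigma.$$
These exponents are symmetric in $u$ and $v$, and their sum is $1$ by (\ref{eqDeg}). Whenever the exponent of $S$ is non-zero, both $\lambda_{u,S}$ and $\lambda_{v,S}$ are defined, and $\lambda_{u,S}=c_{uv}\lambda_{v,S}$. So $g_u=c_{uv}g_v$.
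\end{proof}

\begin{proposition}\label{propBetti}
If $\zeta\ne1$, then $b_1(W^1,\F_p)=b_1(W^\zeta,\F_p)+1$.
\end{proposition}

\begin{proof}
Let $\hat W=\bigcup W_\sigma\times|\sigma|\simeq W$ be as in (\ref{eqNerve}), with projection $\pi:\hat W\to K$. Since all $W_\sigma$ are connected, the Mayer--Vietoris spectral sequence over $\F_p$ gives an exact sequence
$$0\to H^1(K)\to H^1(W)\to E_2^{0,1}\xrightarrow{\ d_2\ }H^2(K)\xrightarrow{\ \pi^*\ }H^2(W),$$
where
$$E_2^{0,1}=\ker\Big(\bigoplus_uH^1(W_u)\to\bigoplus_{\{u,v\}\in K}H^1(W_u\cap W_v)\Big).$$
There is a similar sequence for $\tilde W$.

The first cohomology of the complement of a complex subspace arrangement has a basis indexed by the removed hyperplanes. Under restriction to an affine subspace meeting the complement, the class of a hyperplane goes to the class of its trace. For $|\sigma|\le2$, the hyperplanes removed from $\bigcap_{u\in\sigma}H_u$ are intersections of the $H_S$ of codimension at most three. Hence restriction to $G$ identifies the terms $E_2^{0,1}$, and so the maps $d_2$, of $\tilde W$ and $W$. By Lemma \ref{lemSame}, the dimension of $E_2^{0,1}$ does not depend on $\zeta$. Since $H^2(K)=\F_p$, it remains to show that $d_2=0$ if and only if $\zeta=1$.

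Let $\zeta=1$, and let $\tilde W^+$ be the set of points of $\tilde W$ with non-negative real coordinates. A non-negative point lies on $H_S$ if and only if $x_v=0$ for all $v\in S$. So $\tilde W^+$ consists of the non-negative points for which $\{v\mid x_v=0\}$ is a simplex of $K$. For $\sigma\in K$, the set $\tilde W^+\cap\tilde W_\sigma$ is thus non-empty and convex. Restriction from $\tilde W$ to $\tilde W^+$ is therefore the identity on $E_2^{2,0}=H^2(K)$, while $E_2^{0,1}=0$ for $\tilde W^+$. By naturality, $d_2=0$.

Let $\zeta\ne1$. Since $H^1(K,\bC)=0$, the exponential sequence shows that $c_1(L_\zeta)$ is non-zero in $H^2(K,\Z)=\Z/p$. So its reduction generates $H^2(K,\F_p)$. The bundle $L_\zeta$ is trivial over the open stars of the vertices, with transition functions $c_{uv}$. The preimage under $\pi$ of the open star of $u$ projects into $W_u$. Thus Lemma \ref{lemSection} gives a nowhere vanishing section of $\pi^*L_\zeta$. It follows that $\pi^*=0$ on $H^2(K,\F_p)$, and $d_2$ is surjective.
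\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRange}]
The implication (b)$\Rightarrow$(a) follows from Theorem \ref{thmMain} (iii) and Proposition \ref{propThree}. For the remaining statements we may take $n=4$, since extra variables multiply the contact loci by an affine space.

On $G\times\A^1=\A^4$, with last coordinate $z$, consider
$$\fa_\zeta=(z^2,F^2)+z\,\fb,\qquad\text{where}\quad F=\prod_{u\in\V}x_u,\quad\fb=\prod_{(u,S)\text{ bad}}(x_u,\lambda_S).$$
With the generators obtained by expanding the product, this is an arrangement ideal for the hyperplanes $(H_S\cap G)\times\A^1$ and $\{z=0\}$. By Lemma \ref{lemSame}, the combinatorial types of $\fa_\zeta$ and of $\fa_\zeta^m$ do not depend on $\zeta$.

A jet has positive order along $\fa_\zeta$ if and only if $z$ and $F$ vanish at $\gamma_0$. In this case $z^2$ and $F^2$ have order at least two. So the order is one if and only if, in addition, $z(\gamma_1)\ne0$ and $\gamma_0$ is not a zero of $\fb$. Therefore
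$$\X_m(\fa_\zeta^m)=\X_1(\fa_\zeta)\times\A^{4(m-1)}=W^\zeta\times\bC^*\times\A^{4m-1}.$$
Denote this variety by $\X^\zeta$. By Proposition \ref{propBetti}, the first Betti numbers over $\F_p$ of $\X^1$ and $\X^\zeta$ differ for $\zeta\ne1$. This is the last statement of the theorem.

Finally, suppose that $R$ is not a $\Q$-algebra. Choose $p$ so that it lies in a maximal ideal of $R$, with residue field $\kappa$. Each $W_u$ is a plane minus finitely many lines and points, so its integral cohomology is free and vanishes above degree three. The double intersections are affine curves and the triple intersections are points. The Mayer--Vietoris spectral sequence shows that $H^3(W,\Z)$ is free and $H^k(W,\Z)=0$ for $k\ge4$. So $H^4(\X^\zeta,\Z)$ is free, and
$$H^3(\X^\zeta,R)=H^3(\X^\zeta,\Z)\otimes R.$$
The torsion of $H^3(\X^\zeta,\Z)$ is that of $H^2(W^\zeta,\Z)$, hence that of $H_1(W^\zeta,\Z)$. Consequently
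$$\dim_\kappa H^3(\X^\zeta,R)\otimes_R\kappa=b_3(\X^\zeta,\Q)+b_1(\X^\zeta,\F_p)-b_1(\X^\zeta,\Q).$$
The rational Betti numbers do not depend on $\zeta$, by Theorem \ref{thmMain} (iii). So $H^3(\X^1,R)$ and $H^3(\X^\zeta,R)$ are not isomorphic as $R$-modules for $\zeta\ne1$, and (a) fails.
\end{proof}

\begin{remark}
There are also central examples on $\A^4$. Let $G$ be instead a general linear subspace of dimension four. Lemmas \ref{lemSame} and \ref{lemSection} and Proposition \ref{propBetti} hold with the same proofs. Let $\fm$ be the ideal of the origin, generated by the $x_u$, and let $\beta$ be the number of bad pairs. Choose $k\ge2$ such that $m=k|\V|+1\ge\beta$. The $m$-contact locus of $(F^k)+\fb\,\fm^{m-\beta}+\fm^{m+1}$ is $\{\gamma\mid\gamma_0=0,\ \gamma_1\in W^\zeta\}$. So its first Betti number over $\F_p$ depends on $\zeta$.
\end{remark}

\section{Log resolutions}\label{secLR}

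Now let $\fa$ be any non-zero ideal sheaf on a smooth complex variety $X$. By a log resolution we mean a projective birational morphism $\varphi:Y\to X$ from a smooth variety, which is an isomorphism over the complement of the zero locus of $\fa$, and such that
$$\fa\,\mathcal O_Y=\mathcal O_Y\Big(-\sum N_iE_i\Big),\qquad N_i>0,$$
with $E=\bigcup E_i$ a simple normal crossings divisor. Put $E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i$. Let $\Cont^m(\fa)$ be the set of arcs on $X$ of order $m$ along $\fa$. Such an arc $\gamma$ has a unique lift to $Y$, and we write $\nu(\gamma)$ for the vector of orders of the lift along the $E_i$. By \cite[Theorem A]{ELM},
$$\Cont^m(\fa)=\bigsqcup_{\sum\nu_iN_i=m}\varphi_\infty(\Cont^\nu(E))$$
is a finite partition into constructible cylinders. Condition (a) of Theorem \ref{thmLR} says that $\nu$ is locally constant on every $\Cont^m(\fa)$.

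\begin{proof}[Proof of Theorem \ref{thmLR}]
(b)$\Rightarrow$(a). The strata are preimages of constructible subsets of $\LL_k(X)$ for $k\gg0$. Suppose that one of them is not closed. By curve selection there is a holomorphic family of $k$-jets $\gamma_s$, lying in this stratum for $s\ne0$ and in another stratum of $\Cont^m(\fa)$ for $s=0$. Write the jets as polynomials in $t$ in local analytic coordinates. We obtain a holomorphic germ
$$\omega:(\bC^2,0)\to X,\qquad(s,t)\mapsto\gamma_s(t),\qquad\text{with}\quad\omega^{-1}\fa\cdot\mathcal O=(t^m).$$
It is enough to show that $\omega$ lifts to $Y$. In that case the pull-back of each $E_i$ is a multiple of $\{t=0\}$, so $\nu(\gamma_s)$ is constant, a contradiction.

Choose a sequence of point blowups $Z\to(\bC^2,0)$ over the origin such that $\omega$ lifts to a holomorphic map $\beta:Z\to Y$. The curve $\beta^{-1}(E)$ is the total transform of $\{t=0\}$. Its dual graph is a tree, which we root at the strict transform of $\{t=0\}$. Since $(t^m)$ is principal, $\omega$ lifts to $\mathrm{Bl}_\fa X$. So $\psi\circ\beta$ contracts every exceptional curve.

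Suppose that $\omega$ does not lift to $Y$. Then $\beta$ does not contract all exceptional curves. Among those not contracted, choose $C$ at maximal distance from the root. Let $C^\circ\simeq\A^1$ be the complement in $C$ of the point where it meets its parent, and let $I=\{i\mid\beta(C)\subset E_i\}$.

Fix $i\notin I$. The effective divisor $\beta^*E_i$ is supported on $\beta^{-1}(E)$ and does not contain $C$. Let $D$ be its part supported on the descendants of $C$. Every descendant $C'$ is contracted by $\beta$, and it can meet only $C$ and other descendants. Hence $D\cdot C'=\beta^*E_i\cdot C'=0$. The intersection form on the exceptional curves is negative definite, so $D=0$. Thus $\beta(C^\circ)$ misses $E_i$. We have found a non-constant morphism $C^\circ\to E_I^\circ$ with image in a fiber of $\psi$, contradicting (b).

(a)$\Rightarrow$(b). Let $g:\A^1\to E_I^\circ$ be non-constant, with $\psi\circ g$ constant. Then $I\ne\emptyset$, and $\varphi\circ g$ is constant with some value $x$. Shrink $X$ to an affine neighborhood of $x$. Since $X$ is smooth, $\varphi$ is the blowup of an ideal $\fb$ with $\fb\,\mathcal O_Y=\mathcal O_Y(-\sum w_iE_i)$. Choose generators $f_a$ of $\fa$ and $b_c$ of $\fb$. Put $N=\sum_{i\in I}N_i$ and $w=\sum_{i\in I}w_i$.

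The pull-backs by $g$ of the normal bundles of the $E_i$, $i\in I$, are trivial, and $g^*T_Y$ surjects onto their direct sum. As $\A^1$ is affine, $g^*T_Y$ has a section which is everywhere transverse to all these $E_i$. This section is a morphism $\A^1\to\LL_1(Y)$. It lifts to $\LL_k(Y)$ for every $k$, since each truncation $\LL_{k+1}(Y)\to\LL_k(Y)$ is a torsor under a vector bundle.

Take $k>\max(N,w)$, compose with $\varphi$, and use formal coordinates at $x$. We obtain a tuple of polynomials $\gamma(u,t)\in(t\,\bC[u,t])^n$ with
$$f_a(\gamma)=\phi_a(u)t^N+O(t^{N+1}),\qquad b_c(\gamma)=\beta_c(u)t^w+O(t^{w+1}).$$
The polynomials $\phi_a$ have no common zero and are homogeneous coordinates of $\psi(g(u))$. This point is constant, so all $\phi_a$ are constant. The polynomials $\beta_c$ have no common zero and are homogeneous coordinates of $g(u)\in\varphi^{-1}(x)$. So $\delta=\max_c\deg\beta_c$ is positive.

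Choose $B$ such that, for every $i$, the coefficient of $t^i$ in $\gamma$ has degree at most $Bi$ in $u$. The same bound then holds for every power series evaluated at $\gamma$. Choose an integer $M>B(\max(N,w)+1)$, and consider the algebraic family of arcs centered at $x$
$$\eta_s(\tau)=\gamma(s/\tau,\tau^M),\qquad s\in\A^1.$$
Under this substitution, the term in $t^i$ acquires order at least $(M-B)i$ in $\tau$. So the two error terms above acquire orders greater than $MN$ and $Mw$, respectively. It follows that $\eta_s\in\Cont^{MN}(\fa)$ for all $s$. The order of $\eta_s$ along $\fb$ is $Mw$ for $s=0$, and $Mw-\delta$ for $s\ne0$. This order equals $\sum w_i\nu_i(\eta_s)$. Hence $\nu$ is not locally constant on $\Cont^{MN}(\fa)$, and (a) fails.
\end{proof}

\begin{remark}
For the canonical log resolution of a hyperplane arrangement, the fibers of $E_I^\circ\to X$ are products of complements of non-empty projective arrangements. They embed in tori, so (b) holds, in agreement with \cite[Proposition 7.2]{BT}. The same applies to any union of smooth hypersurfaces which is locally analytically a hyperplane arrangement, such as a toric arrangement. For a homogeneous polynomial defining a smooth hypersurface $V\subset\mathbb P^{n-1}$, resolved by blowing up the origin, condition (b) says that neither $V$ nor $\mathbb P^{n-1}\setminus V$ receives a non-constant morphism from $\A^1$.
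\end{remark}

\begin{thebibliography}{99}

\bibitem{BPS} A. Bj\"orner, I. Peeva, J. Sidman, {\it Subspace arrangements defined by products of linear forms}, J. London Math. Soc. 71 (2005).

\bibitem{Bu} N. Budur, {\it Loops and mirrors}, arXiv:2611.14110.

\bibitem{Nash} N. Budur, J. de la Bodega, E. de Lorenzo Poza, J. Fern\'andez de Bobadilla, T. Pe\l ka, {\it On the embedded Nash problem}, arXiv:2208.08546.

\bibitem{BFLN} N. Budur, J. Fern\'andez de Bobadilla, Q.T. L\^e, H.D. Nguyen, {\it Cohomology of contact loci}, J. Differential Geom. 120 (2022).

\bibitem{BT} N. Budur, T.Q. Tue, {\it On contact loci of hyperplane arrangements}, arXiv:2002.08480.

\bibitem{CH} J. Cirici, G. Horel, {\it Mixed Hodge structures and formality of symmetric monoidal functors}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem{BL} J. de la Bodega, E. de Lorenzo Poza, {\it The arc-Floer conjecture for plane curves}, arXiv:2308.00051.

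\bibitem{De} P. Deligne, {\it Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem{DGM} P. Deligne, M. Goresky, R. MacPherson, {\it L'alg\`ebre de cohomologie du compl\'ement, dans un espace affine, d'une famille finie de sous-espaces affines}, Michigan Math. J. 48 (2000).

\bibitem{LS} M. de Longueville, C. Schultz, {\it The cohomology rings of complements of subspace arrangements}, Math. Ann. 319 (2001).

\bibitem{LH} E. de Lorenzo Poza, J. Huang, {\it Contact loci of semihomogeneous singularities}, arXiv:2506.18805.

\bibitem{DL} J. Denef, F. Loeser, {\it Geometry on arc spaces of algebraic varieties}, European Congress of Mathematics (Barcelona, 2000), Progr. Math. 201, Birkh\"auser, 2001.

\bibitem{Du} C. Dupont, {\it Relative cohomology of bi-arrangements}, arXiv:1410.6348.

\bibitem{JDu} J.L. Dupont, {\it Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology 15 (1976).

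\bibitem{ELM} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, {\it Contact loci in arc spaces}, Compos. Math. 140 (2004).

\bibitem{Is} S. Ishii, {\it The arc space of a toric variety}, J. Algebra 278 (2004).

\bibitem{LZ} S. Lu, D.-Q. Zhang, {\it Positivity criteria for log canonical divisors and hyperbolicity}, J. Reine Angew. Math. 726 (2017).

\bibitem{Mu} M. Musta\c t\u a, {\it Multiplier ideals of hyperplane arrangements}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem{OT} P. Orlik, H. Terao, {\it Arrangements of hyperplanes}, Springer, 1992.

\bibitem{Pa} R. Pagaria, {\it Two examples of toric arrangements}, arXiv:1804.05767.

\bibitem{Qu} D. Quillen, {\it Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978).

\bibitem{Te} Z. Teitler, {\it Multiplier ideals of general line arrangements in $\bC^3$}, Comm. Algebra 35 (2007).

\bibitem{ZZ} G.M. Ziegler, R.T. \v Zivaljevi\'c, {\it Homotopy types of subspace arrangements via diagrams of spaces}, Math. Ann. 295 (1993).

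\end{thebibliography}

\end{document}
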